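\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bp}{\mathbf p}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}

\begin{document}

\title{The reach and the cost of local time-delay control of travelling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which travelling waves of the complex Ginzburg-Landau
equation, in any dimension, can be stabilized by linear, time-invariant delayed
feedback that acts separately at each point. Whenever control is needed and
possible, it is achieved by comparing the field with a logarithmic mean of its
own past. In one dimension this stabilizes every wave of nonzero wavenumber $k$
in the entire Benjamin-Feir unstable regime. There the least product of gain and
memory, over all such feedbacks, grows as $\exp[(S+o(1))/|k|]$ for $k\to0$, and
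we find $S$ in closed form.
\end{abstract}

\maketitle

A strongly driven medium often gives up its regular waves for spatiotemporal
chaos, although the waves are still solutions of the equations of motion. One
would like to recover them with a feedback that needs no reference pattern, uses
at each point only the record kept at that point, and switches itself off once
it has succeeded.

The delayed feedback of Pyragas \cite{Pyr} is of this kind. So is extended
time-delay autosynchronization (ETDAS) \cite{SSG}, in which earlier periods
enter with geometrically decreasing weights. Bleich and Socolar \cite{BS} applied
ETDAS to the one-dimensional complex Ginzburg-Landau (CGL) equation and found, by
counting roots numerically, an enlarged but limited domain of stable waves.
Control was lost at a long-wave boundary (U0), which closes in on the
uncontrolled threshold as the wavenumber tends to zero, and at a boundary (U1)
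caused by modes that resonate with the delay. Harrington and Socolar \cite{HS}
showed that Benjamin-Feir unstable waves in two dimensions are out of reach of
ETDAS. An exact criterion for one delay with real gain was given in
Ref.~\cite{MS}, and one delay of arbitrary length and phase was studied in
Ref.~\cite{PYVG}. Larger domains have been obtained by giving up locality,
through spatial filters \cite{BHMS} or shifts \cite{LYH,MS,PS}. To our knowledge
it has not been settled which of these limits belong to the particular schemes
and which belong to local feedback itself.

In this paper we settle that question for linear, time-invariant feedback. There
are three results. First, the only obstacle is a steady neutral mode of the
uncontrolled wave at nonzero wavevector. In its absence an explicit controller
works, with a gain and a delay spacing that depend neither on the wavenumber nor
on the size of the system. Second, if only real gains and multiples of the period
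are allowed, as in Ref.~\cite{BS}, the known resonance condition is the exact
limit of control. Third, long waves are exponentially expensive to control, and
we determine the exponent. Like those of Ref.~\cite{BS}, the results concern
linear stability. None relies on numerical work.

Several ingredients come from elsewhere. Delays shorter than the period,
compensated by a phase factor, are used in equivariant Pyragas control
\cite{equiv}. General weights on many delays appear in Ref.~\cite{JGU} and, for
cycles of maps, in Ref.~\cite{Dmit}. The use of conformal maps and the Schwarz
lemma to stabilize a continuum of systems at once goes back to Tannenbaum
\cite{Tan}. The necessity arguments in Theorems 1 and 2 are those of
Refs.~\cite{BS,HS,MS,odd}, applied to a general kernel. Our contribution is the
two converses and the sharp cost.

The controlled equation, for $x\in\mathbb R^d$, is
\begin{equation}
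\partial_tA=A+(1+ic_1)\nabla^2A-(1-ic_3)|A|^2A+\epsilon .
\label{cgl}
\end{equation}
Its travelling waves are $A_k=r\,e^{ik\cdot x-i\omega t}$, with $r^2=1-k^2>0$ and
$\omega=-c_3+(c_1+c_3)k^2$. Without control all of them are unstable in the
Benjamin-Feir regime $c_1c_3>1$. By a \emph{local feedback} we mean
\begin{equation}
\epsilon=-\int_{(0,\infty)}\!\big[A(x,t)-e^{-i\omega s}A(x,t-s)\big]\,d\mu(s),
\label{fb}
\end{equation}
where $\mu$ is a complex measure with $\int e^{\alpha s}d|\mu|<\infty$ for some
$\alpha>0$. Any convolution in time with such a kernel that vanishes on $A_k$,
instantaneous term included, has this form. ETDAS is the case of real geometric
weights at the multiples of $\tau=2\pi/|\omega|$. The transfer function of the
feedback is $K(\lambda)=\int(1-e^{-\lambda s})\,d\mu(s)$.

Write $a=1+ic_1$, $b=r^2(1-ic_3)$ and $\beta=\sqrt{1+c_3^2}$. A perturbation
$A_k(\psi_+e^{\lambda t+iq\cdot x}+\bar\psi_-e^{\bar\lambda t-iq\cdot x})$ solves
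the linearized equation nontrivially when
\begin{align}
\Delta(h,\tilde h,q)\equiv{}&[h+a(q^2+2k\cdot q)+b]\nonumber\\
&\times[\tilde h+\bar a(q^2-2k\cdot q)+\bar b]-|b|^2=0,
\label{char}
\end{align}
where $h=\lambda+K(\lambda)$, $\tilde h=\lambda+\tilde K(\lambda)$ and
$\tilde K(\lambda)=\overline{K(\bar\lambda)}$. For $K=0$ the roots are the
eigenvalues of a $2\times2$ Jacobian $J(q)$. We call the wave \emph{stable} if
all roots have $\re\lambda<0$ for all $q\in\mathbb R^d$, apart from a simple root
$\lambda=0$ at $q=0$, which represents a shift of phase.

The controller we propose replaces geometric weights by harmonic ones:
\begin{equation}
\epsilon=\gamma\Big[\frac1{H_N}\sum_{n=1}^N
\frac{e^{-in\omega\delta}}{n}A(x,t-n\delta)-A(x,t)\Big],
\label{logmean}
\end{equation}
with $H_N=\sum_{n\le N}1/n$. It compares the field with the logarithmic mean of
its last $N$ samples, and the only property of the wave that it uses is $\omega$.
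Below, $\Gamma$ is any real number with $\Gamma\ge1+\beta$, and
$\Omega(G)=|a|(G+|a|+2\beta)$.

\medskip
\noindent\textbf{Theorem 1.} \emph{Some local feedback makes $A_k$ stable if and
only if $\det J(q)\ne0$ for all $q\neq0$, that is, if and only if neither of the
following holds:}

(i) \emph{$c_1c_3>1$, and either $k=0$ or $d\ge2$;}

(ii) \emph{$c_1+c_3=0$ and $k^2>1/3$.}

\noindent\emph{Suppose that neither holds. If $c_1+c_3=0$, no control is needed.
Otherwise the feedback \eqref{logmean}, with $\gamma=\Gamma(1-ic_3)$ and any
$0<\delta<2\pi/\Omega(|\gamma|)$, makes $A_k$ stable for all large $N$. If
$c_1(c_1+c_3)\ge0$, in particular if $c_1c_3>1$, the real gain $\gamma=\Gamma$
may be used instead.}
\medskip

Thus in one dimension both U0 and U1 can be removed. In higher dimensions the
whole band $|k|<1$ can be stabilized whenever $c_1c_3\le1$ and $c_1+c_3\ne0$. The
next result keeps the restrictions of Ref.~\cite{BS} and changes only the
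weights.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\omega\ne0$. Some real measure $\mu$
carried by the multiples of $\tau$ makes $A_k$ stable if and only if no $J(q)$
with $q\ne0$ has an eigenvalue $\Lambda$ with $\re\Lambda\ge0$ and
$\im\Lambda\in\omega\mathbb Z$. If this condition holds and $c_1+c_3\ne0$, then
\eqref{logmean} with $\gamma=\Gamma$ and $\delta=\tau$ works for all large $N$.
For $d=1$ and $c_1c_3>1$ the condition holds for all small $k\neq0$.}
\medskip

Small $k$ is just where ETDAS was found to be ineffective. Control there has a
price, however. Define the gain $G$ and the memory $T$ of a local feedback by
\begin{equation}
G=\sup_{\re\lambda>0}|K(\lambda)|,\qquad
T=\sup_{\re\lambda>0}|K(\lambda)/\lambda| .
\end{equation}
Note that $G\le2\int d|\mu|$ and $T\le\int s\,d|\mu|$.

\medskip
\noindent\textbf{Theorem 3.} \emph{Let $d=1$ and $c_1c_3>1$. Let
$\mathcal C(k)$ be the infimum of $(1+G)(1+T)$ over all local feedbacks that make
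$A_k$ stable. Then $|k|\ln\mathcal C(k)\to S$ as $k\to0$, where}
\begin{equation}
S=\pi\,\frac{\sqrt{(1+c_1^2)(1+c_3^2)}-|c_1+c_3|}
{\sqrt{8(1+c_1^2)(c_1c_3-1)}} .
\label{S}
\end{equation}
\emph{The limit is unchanged if $G$ is required to stay below a suitable constant
$G_0(c_1,c_3)$.}
\medskip

In particular, if the total weight $\int d|\mu|$ stays bounded, the longest delay
must be at least $\exp[(S-o(1))/|k|]$, however the weights are chosen.

We turn to the derivations. The letters $C$ and $c$ denote positive constants
that do not depend on the parameter being sent to its limit. Complex conjugation
of Eq.~\eqref{cgl} reverses the signs of $c_1$, $c_3$, $k$ and $\omega$ and
conjugates $\mu$, so we may assume $c_1+c_3\le0$.

Two estimates dispose of strong feedback and of high frequencies. For every $q$,
\begin{align}
\Delta\neq0\quad&\text{if }\re h,\ \re\tilde h\ge1+\beta;\label{strong}\\
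\Delta\neq0\quad&\text{if }\re\lambda\ge0,\ |K|,|\tilde K|\le G,\
|\lambda|>\Omega(G).\label{fast}
\end{align}
In both cases each bracket in Eq.~\eqref{char} exceeds $\beta\ge|b|$ in modulus.
For \eqref{strong}, take real parts and use $q^2\pm2k\cdot q=|q\pm k|^2-k^2$. For
\eqref{fast}, use also that $|\lambda+as|$ and $|\lambda+\bar as|$ are at least
$|\lambda|/|a|$ when $s\ge0$ and $\re\lambda\ge0$.

The remaining range is best seen in new variables. Put $Q=q/r$, $\kappa=k/r$ and
\begin{equation}
u+iv=\frac{h+b}{ar^2},\qquad u-iv=\frac{\tilde h+\bar b}{\bar ar^2}.
\end{equation}
The functions $u(\lambda)$ and $v(\lambda)$ are analytic for $\re\lambda\ge0$ and
real for real $\lambda$. The quotient $D=\Delta/(|a|^2r^4)$ is
\begin{equation}
D=(u+Q^2)^2+(v-2i\kappa\cdot Q)^2-\rho^2,\qquad\rho=\beta/|a| .
\label{D}
\end{equation}
At $\lambda=0$, for every feedback, $(u,v)$ equals
\begin{equation}
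\bp_0=(u_0,v_0)=|a|^{-2}\,(1-c_1c_3,\ |c_1+c_3|),
\end{equation}
a point on the circle $|\bp_0|=\rho$. Let subscripts $r$ and $i$ denote real and
imaginary parts. If $v_r>0$, set $Y=u_r+Q^2$ and $\theta=u_i/v_r$. The imaginary
and real parts of $D=0$ then give
\begin{equation}
2\kappa\cdot Q=v_i+\theta Y,\qquad(1-\theta^2)(Y^2+v_r^2)=\rho^2 .
\label{root}
\end{equation}

The necessity in Theorem 1 is immediate. Since $K(0)=0$, no feedback changes
\[
D|_{\lambda=0}=Q^4+2u_0Q^2-4(\kappa\cdot Q)^2-4iv_0\,\kappa\cdot Q ,
\]
which is a positive multiple of $\det J(q)$. If $v_0>0$, it vanishes at $Q\ne0$
exactly when $\kappa\cdot Q=0$ and $Q^2=-2u_0$. This is case (i). If $v_0=0$,
then $u_0=1$, and it vanishes at some $Q\ne0$ exactly when $\kappa^2>1/2$. This
is case (ii). In either case a neutral mode with $q\ne0$ survives. In case (i)
there are also growing modes, as in Ref.~\cite{HS}: for $\kappa\cdot Q=0$ and
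$0<Q^2<-2u_0$, $D$ is real on the positive $\lambda$ axis and changes sign there.

If $c_1+c_3=0$ and $k^2\le1/3$, then $J=-\mathrm{diag}(a,\bar a)B$ with $B$ real
and symmetric, of positive trace, and $\det B\ge q^2(q^2+2-6k^2)$. For $q\ne0$
the positive form $\psi^\dagger B\psi$ decreases at the rate $2|B\psi|^2$ under
$\dot\psi=J\psi$. The eigenvalues of $J(0)$ are $0$ and $-2r^2$. Hence the wave
is stable without control. From now on $v_0>0$.

For the feedback \eqref{logmean} we have $K=\gamma\ell$ and
$\tilde K=\bar\gamma\ell$, where
\[
\ell=\frac1{H_N}\sum_{n=1}^N\frac{1-z^n}{n},\qquad z=e^{-\lambda\delta}.
\]
The reason for this choice is that $\ell$ maps the disk $|z|\le1$ into a thin
neighborhood of $[0,1]$, with a sharply curved tip at $0$. With $\zeta=|1-z|$ and
$\ln^+=\max(\ln,0)$, we have, uniformly in $N$ and $z$,
\begin{align}
H_N\ell&=\ln^+(N\zeta)+O(1),\label{l1}\\
H_N|\im\ell|&\le3\min(1,N\zeta),\label{l2}\\
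H_N\re\ell&\ge c\,\min(1,N\zeta)^2 .\label{l3}
\end{align}
Indeed $|1-z^n|\le n\zeta$, so $H_N|\ell|\le N\zeta$, and the terms with
$n\le1/\zeta$ contribute at most $1$ in modulus. Summation by parts bounds the
sum of $z^n/n$ over $1/\zeta<n\le N$ by $2$. What remains is the real sum of
$1/n$ over that range, which proves \eqref{l1} and \eqref{l2}. For \eqref{l3},
note that $\re(1-z^n)\ge|1-z^n|^2/2$, and that
$|1-z^n|=\zeta|1+\dots+z^{n-1}|\ge3n\zeta/4$ when $(n-1)\zeta\le1/2$. Summing
over $n\le\min(N,\lceil1/(2\zeta)\rceil)$ gives \eqref{l3} with $c=9/256$.

Define real vectors $\be$ and $\bff$ by $e_1+ie_2=1/(ar^2)$ and
$f_1+if_2=\gamma/(ar^2)$, so that
\begin{equation}
(u,v)=\bp_0+\lambda\be+\ell\,\bff .
\end{equation}
Here $e_1>0$ and $\bp_0\cdot\be=1/(|a|^2r^2)>0$. The two gains in Theorem 1 give
$\bff=\Gamma\bp_0/r^2$ and $\bff=\Gamma\be$. For both, $\bp_0\cdot\bff>0$, and
$f_1\ge0$ if $u_0\ge0$.

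\medskip
\noindent\textbf{Lemma 1.} \emph{Let $v_0>0$, $\delta>0$, and $\gamma=\Gamma$ or
$\Gamma(1-ic_3)$. Suppose that}
\begin{equation}
\Delta(i\nu+\chi\gamma,\ i\nu+\chi\bar\gamma,\ q)\ne0
\label{frozen}
\end{equation}
\emph{for all $\nu\in(2\pi/\delta)\mathbb Z$, $\chi\in[0,1]$ and $q$, except
$\nu=\chi=0$, $q=0$. Then \eqref{logmean} makes $A_k$ stable for all large $N$.}
\medskip

To prove this, first take $\nu=\chi=0$ in \eqref{frozen}. It shows that
$\lambda=0$ is a root only for $q=0$. Case (i) is therefore excluded, so either
$u_0\ge0$, or $d=1$ and $k\ne0$. The root at the origin is simple, because there
$\partial_\lambda D=2\bp_0\cdot(\be+N\delta\,\bff/H_N)>0$.

Suppose that roots $(\lambda,q)$ with $\re\lambda\ge0$ and $\lambda\ne0$ exist
for arbitrarily large $N$. Since $|\ell|\le2$, \eqref{fast} bounds $\lambda$, and
then Eq.~\eqref{char} bounds $q$. Pass to a subsequence on which $\lambda$, $q$
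and $\ell$ converge. By \eqref{l1} the limit $\chi$ of $\ell$ lies in $[0,1]$,
and \eqref{strong} excludes $\chi=1$. Then \eqref{l1} forces $\zeta\to0$, so
$\lambda$ tends to a point of $(2\pi i/\delta)\mathbb Z$. By \eqref{frozen} the
limits of $\lambda$, $q$ and $\ell$ are all zero.

Put $m=|\lambda|+|\im\ell|$. As $v_r\to v_0>0$, Eq.~\eqref{root} applies, with
$\theta=O(m)$, and
\begin{align*}
2\bp_0\cdot(\be\re\lambda+\bff\re\ell)&\le u_r^2+v_r^2-\rho^2\\
&=\frac{\rho^2\theta^2}{1-\theta^2}-2u_rQ^2-Q^4 .
\end{align*}
The right side is at most $Cm^2$. If $u_0\ge0$, this is because $u_r\ge0$. If
$d=1$ and $k\neq0$, it is because the first equation in \eqref{root} gives
$Q=O(m)$. Hence
\begin{equation}
\re\ell\le C\big(|\lambda|^2+|\im\ell|^2\big).
\label{tip}
\end{equation}
But \eqref{l2} and \eqref{l3} give $|\im\ell|^2\le C\re\ell/H_N$. Also
$\ell\to0$, so \eqref{l1} gives $\zeta\le N^{-1/2}$ eventually, and thus
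$\zeta^2\le\min(1,N\zeta)^2/N$. Since
\begin{equation}
|1-e^{-\lambda\delta}|\ge|\lambda|\delta/4\quad\text{for }|\lambda|\delta\le1,
\label{exp}
\end{equation}
we obtain $|\lambda|^2\le CH_N\re\ell/N$. For large $N$, \eqref{tip} therefore
forces $\re\ell=0$ and $\lambda=0$. This contradiction proves the lemma.

To finish Theorem 1 we check \eqref{frozen}. For $\nu\ne0$ it follows from
\eqref{fast} and the choice of $\delta$. For $\nu=0$ the pair
$(u,v)=\bp_0+\chi\bff$ is real. Moreover $f_2\ge0$; for the real gain this is
where $c_1(c_1+c_3)\ge0$ is used. Thus $v>0$, and $\im D=0$ requires
$\kappa\cdot Q=0$. If $d=1$ and $k\ne0$, then $Q=0$. Otherwise $u_0\ge0$, and so
$u\ge0$. In both cases
\[
D\ge u^2+v^2-\rho^2+Q^4\ge2\chi\,\bp_0\cdot\bff+Q^4 ,
\]
which is positive unless $\chi=0$ and $Q=0$.

For Theorem 2, a real $\mu$ gives $h=\tilde h$, so Eq.~\eqref{char} says that
$\lambda+K(\lambda)$ is an eigenvalue of $J(q)$. Suppose that
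$\Lambda=\Lambda_r+in\omega$ is such an eigenvalue, with $\Lambda_r\ge0$,
$n\in\mathbb Z$ and $q\ne0$. The function $K$ has period $i\omega$, is real and
bounded on $[0,\infty)$, and vanishes at $0$. So $s+K(s)=\Lambda_r$ for some
$s\ge0$, and $\lambda=s+in\omega$ is a root that does not decay. Conversely,
suppose there is no such eigenvalue. Then case (ii) is excluded, which settles
$v_0=0$. For $v_0>0$, condition \eqref{frozen} holds with $\gamma=\Gamma$ and
$\delta=\tau$, and Lemma 1 applies.

For the last assertion of Theorem 2, note that eigenvalues with
$\re\Lambda\ge0$ occur only for bounded $q$. At $k=0$ they are real, because
$J(q)$ then has negative trace and real determinant. Their imaginary parts thus
tend to zero with $k$, while $\omega\to-c_3\ne0$. Only $\im\Lambda=0$ remains,
and for $k\ne0$ this is excluded by \eqref{strong} and the check of $\nu=0$
above.

We now prove Theorem 3, beginning with the lower bound. Here $u_0<0$ and
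$0<v_0<\rho$. As $\lambda$ runs over $(0,\infty)$, the pair $(u,v)$ traces a real
path that starts at $\bp_0$. For a stabilizing feedback the path stays outside
the circle of radius $\rho$, since $D|_{Q=0}=u^2+v^2-\rho^2$ does not vanish and
is positive for large $\lambda$. Put $y=\sqrt{\rho^2-v^2}$. In the region $y>0$,
$u\le-y$, the quartic $D|_{\kappa=0}$ has four real roots $\pm q_1$, $\pm q_2$,
where
\begin{equation}
q_1^2=-u-y,\qquad q_2^2=-u+y .
\end{equation}
At $\bp_0$ we have $y=y_0\equiv-u_0$, $q_1=0$ and $q_2=q_*\equiv\sqrt{2y_0}$.
Equation \eqref{S} reads
\begin{equation}
S=\pi g_0/2,\qquad g_0=(\rho-v_0)/q_* .
\end{equation}
The path has to leave this region, and for small $k$ it can move through it only
slowly.

\medskip
\noindent\textbf{Lemma 2.} \emph{Fix $0<\eta<1$. For all small $k\ne0$, every
stabilizing feedback satisfies}
\begin{equation}
\Big|\lambda\frac{dq_j}{d\lambda}\Big|\le
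\frac{2|\kappa|}{\pi}\Big(\frac{|v|}{y}+\eta\Big)
\label{speed}
\end{equation}
\emph{at each $\lambda>0$ where $y\ge\eta$, $-1/\eta\le u\le-y$ and
$q_j\ge\eta$.}
\medskip

Suppose that \eqref{speed} fails along a sequence $\kappa\to0$. Rescale
$\lambda$ in each member so that the failure occurs at $\lambda=1$. Pass to a
subsequence on which $j$ is fixed and $(u,v,y)|_{\lambda=1}$ tends to a limit
$(u_*,v_*,y_*)$. All limits below are locally uniform in $\re\lambda>0$.

In that half plane the quartic $D(Q)$ has no real root. The sum of its roots with
$\im Q>0$ is therefore analytic in $\lambda$. The imaginary part of this sum is a
nonnegative harmonic function, and it tends to zero at $\lambda=1$. By Harnack's
inequality, and the same argument for $\im Q<0$, the imaginary parts of all four
roots tend to zero. The sum of the squares of the roots is $8\kappa^2-4u$. Its
real part is at least $-o(1)$, so a second use of Harnack's inequality shows that
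the roots are locally bounded. The coefficients $2u-4\kappa^2$ and
$u^2+v^2-\rho^2$ of $D$ are then analytic functions whose imaginary parts tend to
zero, and so they tend to constants. By continuity in $\lambda$, it follows that
$u\to u_*$ and $v\to v_*$.

On any compact set, $q_j(u,v)$ is thus eventually analytic in $\lambda$. The
roots of $D$ near $\pm q_j$ are simple and equal
\[
Q_\pm=\pm q_j+\frac{i\kappa v}{u+q_j^2}+O(\kappa^2),\qquad
|u+q_j^2|\to y_* .
\]
At $\lambda=1$ the roots are symmetric under $Q\to-\bar Q$, so
$\im Q_+=\im Q_-$ there. Neither root can cross the real axis. Hence $\im Q_+$
and $\im Q_-$ keep a common sign, which gives
\[
|\im q_j|\le|\kappa|\,\big(|v_*|/y_*+o(1)\big).
\]
The functions $[q_j(\lambda)-q_j(1)]/|\kappa|$ therefore have a subsequence that
converges to an analytic $\phi$ on $\re\lambda>0$, with $\phi(1)=0$ and
$|\im\phi|\le|v_*|/y_*$. The logarithm maps this half plane onto a strip of
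half-width $\pi/2$, so the Schwarz lemma gives $|\phi'(1)|\le2|v_*|/(\pi y_*)$.
This contradicts the failure of \eqref{speed} and proves Lemma 2.

To integrate \eqref{speed}, let $W_0(y)=y/(\sqrt{\rho^2-y^2}+\eta y)$. Let
$W(y)=W_0(y-\eta)$ for $y\ge\eta$ and $W(y)=0$ otherwise. Then $W$ is continuous
and nondecreasing, and $W(y)\le(|v|/y+\eta)^{-1}$. With
$\hat q_1=\max(q_1,\eta)$ and $\hat y=(q_2^2-\hat q_1^2)/2\le y$, define
\begin{equation}
g=\frac1{\hat q_1+q_2}\int_0^{\hat y}W(s)\,ds .
\end{equation}
Monotonicity of $W$ gives $0\le g\le q_2W(\hat y)$. Therefore
\[
\frac{\partial g}{\partial q_2}=\frac{q_2W(\hat y)-g}{\hat q_1+q_2}\ge0,\quad
\frac{\partial g}{\partial\hat q_1}=-\frac{\hat q_1W(\hat y)+g}{\hat q_1+q_2}\le0 .
\]
The moduli of these derivatives add up to $W(\hat y)\le W(y)$. While $y\ge\eta$
and $-1/\eta\le u\le-y$, we have $q_2\ge\eta$, and Lemma 2 gives, almost
everywhere,
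\begin{equation}
|\lambda\,dg/d\lambda|\le2|\kappa|/\pi .
\label{gspeed}
\end{equation}

For $\lambda\le\lambda_a\equiv\eta/(1+T)$ we have $|h|\le\eta$, so the path is
within $C\eta$ of $\bp_0$. Since
$\int_0^{y_0}s(\rho^2-s^2)^{-1/2}ds=\rho-v_0$, it follows that $g(\lambda_a)$
tends to $g_0$ as $\eta\to0$, uniformly in the feedback and in small $k$. On the
other hand $u>0$ at $\lambda=C(1+G)$, and a path outside the circle cannot reach
$u=0$ while $y>0$. So there is a first $\lambda_b\le C(1+G)$ at which $y=\eta$ or
$u=-1/\eta$. In the first case $g=0$. In the second, $g\le\rho/q_2\le\rho\sqrt\eta$.
Integrating \eqref{gspeed} from $\lambda_a$ to $\lambda_b$ gives
\[
\ln\frac{C(1+G)(1+T)}{\eta}\ge
\frac{\pi}{2|\kappa|}\big[g(\lambda_a)-\rho\sqrt\eta\,\big].
\]
Letting $k\to0$ and then $\eta\to0$, we find
$\liminf|k|\ln\mathcal C\ge S$.

For the upper bound we construct a path that nearly attains the speed limit, and
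then a feedback that follows it. The path is $P(\xi)=(U,V)$ for
$0\le\xi\le\xi_1$, with $P(0)=\bp_0$ and $V>0$. Primes denote $d/d\xi$, and
$y=\sqrt{\rho^2-V^2}$. We require
\begin{equation}
\xi\,(V'+YU'/V)^2<Y-U\quad\text{for }Y=\pm y,
\label{path}
\end{equation}
whenever $\xi>0$ and $V\le\rho$. At $\xi=0$ we require the strict inequality
obtained for $Y=-y$ after division by $\xi$,
\begin{equation}
(V'-y_0U'/v_0)^2<v_0V'/y_0-U' .
\label{path0}
\end{equation}
Take a small $\eta>0$ and join three pieces.

On the first piece $U=u_0$ and $V=v_0+\xi v_0/(2y_0)$, until $V=v_0+\eta$.
Convexity gives $Y-U\ge y_0-y\ge(v_0/y_0)(V-v_0)=2\xi V'^2$. So \eqref{path} and
\eqref{path0} hold, and $\sqrt\xi=O(\sqrt\eta)$ at the end of the piece.

Let $\sigma$ be the value of $q_1+q_2$ at that point, so that $\sigma\to q_*$ as
$\eta\to0$. The second piece continues from there along the parabola
\[
U=-\frac{\sigma^2}4+\frac{V^2-\rho^2}{\sigma^2},\qquad
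\frac{dV}{d\sqrt\xi}=(1-\eta)\sigma ,
\]
until $V=\rho+\eta$. On it $Y-U=(\sigma/2+Y/\sigma)^2$. This is positive, because
$\sigma/2-y/\sigma$ starts at $q_1>0$ and increases. The left side of
\eqref{path} is $(1-\eta)^2$ times the same square, so \eqref{path} holds. On
this piece $\sqrt\xi$ grows by $(\rho-v_0)/[(1-\eta)\sigma]$.

On the third piece $V=\rho+\eta$, so there is no constraint. We let $U$ move
linearly to $2+\beta$ while $\sqrt\xi$ grows by $\eta$. Altogether
$\sqrt{\xi_1}\to g_0$ as $\eta\to0$, and the path stays in a fixed bounded set.

Condition \eqref{path} is strict and is convex in $P'$, so the two corners can be
rounded off. Conditions \eqref{path} and \eqref{path0} together survive small
$C^1$ perturbations that fix $P(0)$. By Weierstrass's theorem we may therefore
take $U$ and $V$ to be real polynomials. Since $c_1<0$ and $u_0<0$, we still have
$U-u_0-c_1(V-v_0)>2+\beta$ at $\xi_1$. We fix this $P$ and let $\kappa\to0$.

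The path is followed by means of the function
\[
\Xi(w)=1+\frac4{\pi^2}(\operatorname{arccosh}w)^2 ,
\]
which is analytic off $(-\infty,-1]$ and real for $w>-1$. For $\re w\ge0$ write
$w=\cosh(\alpha+i\varphi)$, with $\alpha\ge0$ and $|\varphi|\le\pi/2$. Then
$\re\Xi\ge4\alpha^2/\pi^2$ and $|\im\Xi|\le4\alpha/\pi$. Also $\re\Xi$ vanishes
only at $w=0$, near which $\Xi=4w/\pi-4w^2/\pi^2+O(w^3)$, and
$\re\Xi\to\infty$ as $w\to\infty$. Hence, for $\re w\ge0$,
\begin{gather}
(\im\Xi)^2\le4\re\Xi,\qquad|\Xi|\le C|w|,\label{Xi1}\\
\re\Xi\ge c\min(1,\re w+|w|^2).\label{Xi2}
\end{gather}
With $z=e^{-\lambda\delta}$ and $M=\exp(\pi\sqrt{\xi_1}/(2|\kappa|))$, set
\begin{gather}
X=\kappa^2\,\Xi\big(M(1-z)\big),\nonumber\\
K=ar^2\big[U(X)-u_0+i\,(V(X)-v_0)\big].
\label{opt}
\end{gather}
This $K$ is analytic for $|z|<1+1/M$ and vanishes at $z=1$. It is thus of the
form $\sum_{n\ge1}\gamma_n(1-z^n)$ with exponentially decreasing $\gamma_n$, and
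it defines a local feedback. For this feedback $(u,v)=P(X)+\lambda\be$.

Because $\ln|w|\le\alpha\le\ln(2|w|+1)$, the values of $X$ for $|z|\le1$ lie
within $O(\kappa)$ of $[0,\xi_1]$. So for small $\kappa$ the gain is below a
constant $G_0(c_1,c_3)$, independent of $\eta$ and $\delta$. We choose
$\delta=1/\Omega(G_0)$. By \eqref{Xi1}, $T\le CM$.

It remains to verify stability for small $\kappa$. The root at the origin is
simple, since $\Xi'(0)>0$, $\bp_0\cdot\be>0$, and $\bp_0\cdot P'(0)>0$ by
\eqref{path0}. There is no other root with $\lambda=0$. Roots with
$\re\lambda\ge0$ and $|\lambda|>1/\delta$ are excluded by \eqref{fast}. For
$|\kappa|^3\le|\lambda|\le1/\delta$, Eq.~\eqref{exp} gives
$\alpha=\ln M+O(\ln|\kappa|^{-1})$. Then $X\to\xi_1$ uniformly, and
\eqref{strong} excludes roots.

Finally let $0<|\lambda|\le|\kappa|^3$ with $\re\lambda\ge0$, and put
$\xi=\re X>0$. For small $\kappa$ we have $M\delta\ge4|\kappa|^{-3}$. Together
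with $\re(1-z)\ge\delta\re\lambda/2$, Eqs.~\eqref{exp}, \eqref{Xi1} and
\eqref{Xi2} then give
\[
|\im X|\le2|\kappa|\sqrt\xi,\quad
\re\lambda\le C|\kappa|\xi,\quad|\lambda|\le C\kappa^2\sqrt\xi .
\]
Taylor expansion of $P$ about $\xi$ yields
\begin{align*}
(u_r,v_r)&=P(\xi)+O(\kappa\xi),\\
(u_i,v_i)&=P'(\xi)\im X+O(\kappa^2\sqrt\xi).
\end{align*}
In particular $\theta=O(\kappa\sqrt\xi)$. At a root, the second equation in
\eqref{root} shows that $Y$ is bounded and that
\begin{equation}
Y^2+V^2=\rho^2+O(\kappa\xi).
\label{c1}
\end{equation}
The first gives $|Q|\le\sqrt\xi\,[\,|V'+YU'/V|+O(\kappa)]$. Since
$Y-U=Q^2+O(\kappa\xi)$, we obtain
\begin{equation}
Y-U\le\xi\big[(V'+YU'/V)^2+O(\kappa)\big].
\label{c2}
\end{equation}
Suppose such roots exist along a sequence $\kappa\to0$, and pass to a subsequence
on which $\xi$ and $Y$ converge. If the limit of $\xi$ is positive, \eqref{c1}
and \eqref{c2} contradict \eqref{path}. If it is zero, they force $Y\to-y_0$, and
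then $Y=-y(\xi)+O(\kappa\xi)$. Dividing \eqref{c2} by $\xi$ now contradicts
\eqref{path0}. So the feedback \eqref{opt} is stabilizing for all small $k\ne0$,
and $\limsup|k|\ln\mathcal C\le\pi\sqrt{\xi_1}/2$. Letting $\eta\to0$ completes
the proof of Theorem 3.

We have shown that the boundaries found for ETDAS in one dimension reflect the
choice of weights and delays, and are not limits of local feedback. The true
limits are the two cases in Theorem 1. Theorem 3 connects these facts: the
impossibility of control at $k=0$ is approached through a memory that diverges
exponentially in $1/|k|$. The exponent $S$ vanishes as $(c_1c_3-1)^{3/2}$ at the
Benjamin-Feir line, and for $c_1=c_3=3$ it is $4\pi/\sqrt{640}\approx0.50$.

Several questions remain open. We have not estimated the decay rates, the basin
of attraction or the tolerance to noise, all of which may be small when the
memory is long. Nor have we treated nonlinear stability on the infinite line. The
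filter \eqref{opt}, like ETDAS, uses infinitely many delays, and we do not know
how few would give the same exponent. It would also be useful to learn whether
the logarithmic mean is equally effective for the wave trains of laser and
reaction-diffusion models.

\begin{thebibliography}{99}
\bibitem{Pyr} K. Pyragas, Phys. Lett. A \textbf{170}, 421 (1992).
\bibitem{SSG} J. E. S. Socolar, D. W. Sukow, and D. J. Gauthier,
Phys. Rev. E \textbf{50}, 3245 (1994).
\bibitem{BS} M. E. Bleich and J. E. S. Socolar, Phys. Rev. E \textbf{54}, R17
(1996); arXiv:chao-dyn/9601006.
\bibitem{HS} I. Harrington and J. E. S. Socolar, Phys. Rev. E \textbf{64},
056206 (2001).
\bibitem{MS} K. A. Montgomery and M. Silber, Nonlinearity \textbf{17}, 2225
(2004); arXiv:nlin/0308021.
\bibitem{PYVG} D. Puzyrev, S. Yanchuk, A. G. Vladimirov, and S. V. Gurevich,
arXiv:1311.2414.
\bibitem{BHMS} M. E. Bleich, D. Hochheiser, J. V. Moloney, and
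J. E. S. Socolar, Phys. Rev. E \textbf{55}, 2119 (1997).
\bibitem{LYH} W. Lu, D. Yu, and R. G. Harrison, Phys. Rev. Lett. \textbf{76},
3316 (1996).
\bibitem{PS} C. M. Postlethwaite and M. Silber, Physica D \textbf{236}, 65
(2007); arXiv:nlin/0701007.
\bibitem{equiv} See I. Schneider, B. de Wolff, and J.-Y. Dai, arXiv:2203.01230;
B. de Wolff, arXiv:2210.02211; and references therein.
\bibitem{JGU} T. J\"ungling, A. Gjurchinovski, and V. Urumov, arXiv:1202.0519.
\bibitem{Dmit} D. Dmitrishin, A. Khamitova, A. Korenovskyi, and A. Stokolos,
arXiv:1408.0163; D. Dmitrishin, P. Hagelstein, A. Khamitova, and A. Stokolos,
arXiv:1501.04573.
\bibitem{Tan} A. Tannenbaum, Int. J. Control \textbf{32}, 1 (1980);
P. P. Khargonekar and A. Tannenbaum, IEEE Trans. Autom. Control \textbf{30},
1005 (1985).
\bibitem{odd} W. Just, T. Bernard, M. Ostheimer, E. Reibold, and H. Benner,
Phys. Rev. Lett. \textbf{78}, 203 (1997); H. Nakajima, Phys. Lett. A
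\textbf{232}, 207 (1997); B. de Wolff and I. Schneider, Chaos \textbf{31},
063125 (2021).
\end{thebibliography}

\end{document}
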